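\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand\M{\mathrm M}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\C{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\av[2]{\langle#1\rangle_{#2}}
\DeclareMathOperator\var{var}

\begin{document}

\title{Variation of the centered maximal function and the total variation flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \(\M\) be the centered Hardy--Littlewood maximal operator on the line.
It is conjectured that \(\var\M f\leq\var f\).
We prove this for \(f\in W^{1,1}(\R)\) if the optimal intervals at the detached local maxima of \(\M f\) overlap at most twice, and also if \(\M f\) has at most five peaks.
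For overlap \(\omega\) we obtain the constant \(1+\frac18\log\omega\).
We also show that the conjecture, which remains open, is equivalent to the contraction of every convex energy of the derivative.
\end{abstract}

\begingroup
\renewcommand\thefootnote{}\footnotetext{%
2020 \textit{Mathematics Subject Classification.} 42B25, 26A45.\\
\textit{Key words and phrases.} Centered maximal function, variation, sharp constant, total variation flow.}
\endgroup

\section*{Introduction}

For a locally integrable function \(f\) on the line, the centered Hardy--Littlewood maximal function is
\[\M f(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f|.\]
In \(\R^d\) one averages over balls centered in \(x\), and the uncentered operator admits all balls that contain \(x\).

Kinnunen \cite{Ki} showed that \(\M\) is bounded on \(W^{1,p}(\R^d)\) for \(p>1\), and Haj\l asz and Onninen \cite{HO} asked about the gradient bound for \(p=1\).
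For the uncentered operator on the line it is due to Tanaka \cite{Ta}, and Aldaz and P\'erez L\'azaro \cite{AP} obtained the optimal constant \(1\).
In higher dimensions Weigt proved the uncentered bound for characteristic functions \cite{W1}, and for general functions when balls are replaced by cubes \cite{W2}.
Those arguments write a superlevel set as a union of balls or cubes, which is not possible for the centered operator.
The centered bound was proven by Kurka \cite{Ku} on the line, and in recent preprints by OpenAI \cite{OA} in the plane and by Long \cite{Lo} in all dimensions \(d\geq2\).

On the line the main remaining question is the value of the constant.
Kurka's proof gives \(240004\), while it is conjectured that
\begin{equation}\label{eq_conj}
\var\M f\leq\var f,
\end{equation}
see \cite{BCHP,Ku,BW,CW}.
The closest earlier result is due to Bilz and Weigt \cite{BW}.
They proved \eqref{eq_conj} for characteristic functions, and more generally for \(f\geq0\) that almost everywhere equal \(0\) or \(\M f\).
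Carneiro and Weigt \cite{CW} extended the case of characteristic functions to all radially decreasing kernels.
The difficulty is that \(\M f\) can have local maxima at which it is strictly larger than \(|f|\).
We call those maxima detached.
Both papers control them by a local estimate between two points where \(\M f=|f|\), and \cite{BW} shows that this local estimate already fails for a function with three values.

In this paper we give a nonlocal argument that applies to functions with arbitrary values.
Every detached maximum comes with an interval on which the supremum is attained.
We prove \eqref{eq_conj} if no point lies in three of these intervals, however many there are.
If no point lies in more than \(\omega\) of them, we prove
\[\var\M f\leq\bigl(1+\tfrac18\log\omega\bigr)\var f.\]
We also show that for every \(f\) of bounded variation that vanishes at infinity, any five oscillations of \(\M f\) together obey \eqref{eq_conj}.
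Finally, we prove that \eqref{eq_conj} for all \(f\) is equivalent to \(\|(\M f)'\|_p\leq\|f'\|_p\) for all \(f\) and all \(p\), and to the discrete question in \cite{BCHP}.

We do not prove \eqref{eq_conj} in general.
Our constants grow, slowly, with the complexity of \(f\), so they also do not replace Kurka's uniform bound.
Section~\ref{sec_limit} explains where the argument stops.

Instead of slicing \(f\) into level sets we simplify it by the total variation flow, whose action on step functions is described in \cite{BF}.
The main observation is that this flow decreases \(\M f\) at every point.
This is a form of Aleksandrov's reflection principle, which was used for parabolic equations by Chow and Gulliver \cite{CG}.
Hence the local minima of \(\M f\) can only move down.
The local maxima move down at a speed that depends only on lengths, and we compare these speeds with the loss of variation of \(f\) by a matching argument.

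Sharp variation bounds are known for the heat and Poisson maximal operators \cite{CS} and for some nontangential operators \cite{Ra}.
The sharp \(L^p\) bounds for the derivative of the uncentered maximal function were found in \cite{LMP}.

\section{Preliminaries and main result}\label{sec_main}

We write \(\var h\) for the pointwise variation of \(h:\R\to\R\), and \(\av hI\) for the average of \(h\) over an interval \(I\).
The \emph{overlap} of a family of open intervals is the largest number of its members that have a point in common.
We say that \(h\) has \emph{at most \(n\) peaks} if there are no points \(y_1<x_1<y_2<\ldots<x_n<y_{n+1}\) with \(h(x_k)<\min\{h(y_k),h(y_{k+1})\}\) for all \(k\).

Let \(f\in W^{1,1}(\R)\) be nonzero.
Then \(f\) is uniformly continuous and vanishes at infinity, the same holds for \(\M f\), and \(\M f\geq|f|\).
A \emph{summit} is a connected component \(S\) of a level set \(\{\M f=\lambda\}\) such that \(\M f\leq\lambda\) in a neighborhood of \(S\).
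It is \emph{detached} if \(\M f>|f|\) on \(S\).
In that case the supremum that defines \(\M f\) is attained at each point of \(S\).
So we can choose an open interval \(I_S\) with center in \(S\) and \(\av{|f|}{I_S}=\lambda\).

\begin{theo}\label{theo_overlap}
Let \(f\in W^{1,1}(\R)\) be nonzero, and let \(\I\) consist of one interval \(I_S\) for each detached summit \(S\).
\begin{enumerate}
\item If \(\I\) has overlap at most \(2\), then \(\var\M f\leq\var f\).
\item If \(\I\) has overlap at most \(\omega\in\mathbb N\), then \(\var\M f\leq(1+\frac18\log\omega)\var f\).
\item If any two intervals in \(\I\) are nested or disjoint, then \(\var\M f\leq1.07\var f\).
\end{enumerate}
\end{theo}

\begin{theo}\label{theo_points}
Let \(f\) have bounded variation and vanish at infinity, and let \(y_1<x_1<\ldots<x_{n-1}<y_n\).
Then
\[2\sum_{k=1}^n\M f(y_k)-2\sum_{k=1}^{n-1}\M f(x_k)\leq C_n\var f,\]
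where \(C_n=1\) for \(n\leq5\) and \(C_n=1+\frac18\log n\) otherwise.
In particular, \(\var\M f\leq C_n\var f\) if \(\M f\) has at most \(n\) peaks.
If \(|f|\) has at most \(p\geq2\) peaks, then \(\var\M f\leq(1+\frac14\log(p-1))\var f\).
\end{theo}

The constant \(1\) cannot be lowered, because \(\var\M f=\var f\) if \(f\geq0\) is continuous, unimodal and compactly supported.

For a compact interval \(J\) and a Lipschitz function \(f:J\to\R\), define the local maximal function, without absolute values, by
\[\M_Jf(x)=\sup\{\av f{(x-r,x+r)}:(x-r,x+r)\subset J,\ r>0\}\]
in the interior of \(J\), and by \(\M_Jf=f\) at the two endpoints.
For \(f:\Z\to\R\) let \(\M_\Z f(k)\) be the supremum of the averages of \(|f|\) over \(\{k-r,\ldots,k+r\}\), \(r=0,1,\ldots\)

\begin{theo}\label{theo_convex}
The following statements are equivalent.
\begin{enumerate}
\item \(\var\M f\leq\var f\) for all \(f:\R\to\R\) of bounded variation.
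\item \(\var\M_\Z f\leq\var f\) for all \(f:\Z\to\R\) of bounded variation.
\item \(\int_J\Phi((\M_Jf)')\leq\int_J\Phi(f')\) for all compact intervals \(J\), all Lipschitz \(f:J\to\R\) and all convex \(\Phi:\R\to\R\).
\item \(\|(\M f)'\|_p\leq\|f'\|_p\) for all \(1<p<\infty\) and \(f\in W^{1,p}(\R)\).
\end{enumerate}
\end{theo}

The implication from (i) to (ii) is due to Bilz and Weigt \cite{BW}.
We prove the other implications in Section~\ref{sec_convex}.

Theorems~\ref{theo_overlap} and~\ref{theo_points} follow from one finite statement.
By a \emph{step function} we mean a non-negative, compactly supported, piecewise constant function with finitely many jumps.
We ignore its values at the jumps, so its variation is the sum of the sizes of the jumps.
A \emph{configuration} \(\C\) consists of bounded open intervals \(I_1,\ldots,I_n\) with centers \(y_1,\ldots,y_n\), and points \(x_1,\ldots,x_{n-1}\) with \(y_1<x_1<\ldots<x_{n-1}<y_n\).
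We set
\[\Sigma(f,\C)=\sum_{k=1}^n\av f{I_k}-\sum_{k=1}^{n-1}\M f(x_k).\]

\begin{pro}\label{pro_finite}
Let \(f\) be a step function and \(\C\) a configuration.
Let \(\I\) be the family of those intervals of \(\C\) on which \(f\) is not constant.
Then \(2\Sigma(f,\C)\leq C\var f\) in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item \(n\leq5\) and \(C=1\).
\item \(\I\) has overlap at most \(2\) and \(C=1\).
\item \(\I\) has overlap at most \(\omega\) and \(C=1+\frac18\log\omega\).
\item Any two intervals in \(\I\) are nested or disjoint and \(C=1.07\).
\item \(f\) has at most \(p\geq2\) peaks and \(C=1+\frac14\log(p-1)\).
\end{enumerate}
\end{pro}

The reduction uses two elementary lemmas.

\begin{lem}\label{lem_turning}
Let \(h\geq0\) be nonzero and vanish at infinity.
Then \(\var h\) is the supremum of
\[2\sum_{k=1}^nh(y_k)-2\sum_{k=1}^{n-1}h(x_k)\]
over all \(n\) and all \(y_1<x_1<\ldots<y_n\) with \(h(x_k)<\min\{h(y_k),h(y_{k+1})\}\) for all \(k\).
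\end{lem}

\begin{proof}
Since \(h\) vanishes at infinity, \(\var h\) is the supremum of the variations of the finite sequences \(0,h(t_1),\ldots,h(t_N),0\) with \(t_1<\ldots<t_N\).
Keep only the turning points of such a sequence.
This does not change its variation, and what remains has the stated form.
\end{proof}

\begin{lem}\label{lem_approx}
Let \(f\) have bounded variation and vanish at infinity, let \(Y\) be a finite set of continuity points of \(f\), and let \(\varepsilon>0\).
Then there is a step function \(g\) without jumps in \(Y\) such that \(|g-|f||\leq\varepsilon\) away from the jumps of \(g\) and a further finite set disjoint from \(Y\), and \(\var g\leq\var f\).
If \(|f|\) has at most \(p\) peaks then so does \(g\).
\end{lem}

\begin{proof}
The function \(|f|\) has one-sided limits everywhere and vanishes at infinity.
So there is a finite set, disjoint from \(Y\), such that \(|f|\) oscillates by at most \(\varepsilon\) on each component of its complement.
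On each bounded component let \(g\) equal one of the values that \(|f|\) takes there, and set \(g=0\) on the two unbounded components.
\end{proof}

Note that \(|\M g-\M f|\leq\varepsilon\) everywhere.

\begin{proof}[Proof of Theorems~\ref{theo_overlap} and~\ref{theo_points}]
We begin with Theorem~\ref{theo_points}.
Choose \(I_k\) with center \(y_k\) and \(\av{|f|}{I_k}\geq\M f(y_k)-\varepsilon\).
These intervals have overlap at most \(n\).
Apply case (a), (c) or (e) of Proposition~\ref{pro_finite} to the function \(g\) from Lemma~\ref{lem_approx}, and let \(\varepsilon\to0\).
Since \(\M f\) vanishes at infinity, the bounds for \(\var\M f\) follow from Lemma~\ref{lem_turning}.

For Theorem~\ref{theo_overlap} take points as in Lemma~\ref{lem_turning} for \(h=\M f\), and set \(x_0=-\infty\) and \(x_n=\infty\).
We may assume that \(y_k\) maximizes \(\M f\) on \((x_{k-1},x_k)\).
Then \(y_k\) lies in a summit \(S_k\subset(x_{k-1},x_k)\).
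If \(S_k\) is detached, put \(I_k=I_{S_k}\).
Otherwise move \(y_k\) to a point of \(S_k\) where \(\M f=|f|\).
Let \(Y\) be the set of these latter points, take \(g\) from Lemma~\ref{lem_approx}, and for \(y_k\in Y\) let \(I_k\) be an interval centered in \(y_k\) on which \(g\) is constant.
In both cases \(\av g{I_k}\geq\M f(y_k)-\varepsilon\), and the intervals on which \(g\) is not constant belong to \(\I\).
Apply case (b), (c) or (d) of Proposition~\ref{pro_finite} and let \(\varepsilon\to0\).
\end{proof}

It remains to prove Proposition~\ref{pro_finite}, which we do in Sections~\ref{sec_tools} and~\ref{sec_proof}.

\section{Tools for step functions}\label{sec_tools}

Throughout this section \(f\) is a nonzero step function.
Its jumps divide \(\R\) into closed intervals on which \(f\) is constant, which we call plateaus.
A bounded plateau is a \emph{peak} if it is higher than both of its neighbors, and a \emph{valley} if it is lower than both.
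Peaks and valleys alternate, so we can list them from left to right as
\[P_1,V_1,P_2,\ldots,V_{q-1},P_q.\]
Let \(\F\) be the set of these \(2q-1\) intervals, and let \(V_0\) and \(V_q\) be the two unbounded plateaus.

Define \(\sigma:\R\to[-1,1]\) to be \(1\) at each upward jump of \(f\), \(-1\) at each downward jump, affine on each bounded plateau and constant on the unbounded ones.
Then
\[\sigma'=-\frac2{|P_i|}\ \text{ on }P_i,\qquad\sigma'=\frac2{|V_i|}\ \text{ on }V_i\text{ for }0<i<q,\qquad\sigma'=0\ \text{ elsewhere}.\]
As \(t\) grows from \(0\), the peaks of \(f+t\sigma'\) sink and its valleys rise.
Let \(T>0\) be the first time at which one of its jumps vanishes.
It is finite because the jumps next to a peak shrink at a positive speed.
Set
\[\tilde f=f+T\sigma'.\]
This is the total variation flow up to the first time at which two plateaus merge, see \cite{BF}.

\begin{lem}\label{lem_step}
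The function \(\tilde f\) is a step function with fewer jumps and no more peaks than \(f\).
Each of its jumps is a jump of \(f\) in the same direction, and
\[\var f-\var\tilde f=4T\sum_{F\in\F}\frac1{|F|}.\]
\end{lem}

\begin{proof}
The statements about the jumps follow from the choice of \(T\).
The directions of the jumps of \(\tilde f\) form a subsequence of those of \(f\), so the number of peaks does not grow.
Only peaks sink, and they do not sink below their neighbors, which are not peaks.
Hence \(\tilde f\geq0\).
Each \(F\in\F\) moves by \(2T/|F|\), which shortens both adjacent jumps by this amount.
\end{proof}

\begin{lem}\label{lem_monotone}
We have \(\M\tilde f\leq\M f\) everywhere.
\end{lem}

\begin{proof}
Fix \(x\) and set \(\lambda=\M f(x)>0\).
For \(r\geq0\) let
\[D(r)=\int_{x-r}^{x+r}(\tilde f-\lambda)=\int_{x-r}^{x+r}(f-\lambda)+T\bigl(\sigma(x+r)-\sigma(x-r)\bigr).\]
We have to show \(D\leq0\).
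The function \(D\) is continuous and piecewise affine, vanishes at \(0\) and tends to \(-\infty\).
Assume that its maximum is positive, and let \(r>0\) be the largest point where it is attained.
Then \(D'(s)=\tilde f(x+s)+\tilde f(x-s)-2\lambda\) jumps down at \(s=r\).
So \(\tilde f\) has a downward jump at \(x+r\) or an upward jump at \(x-r\).
By Lemma~\ref{lem_step} this means \(\sigma(x+r)=-1\) or \(\sigma(x-r)=1\).
In both cases \(\sigma(x+r)\leq\sigma(x-r)\), and thus
\[D(r)\leq\int_{x-r}^{x+r}(f-\lambda)\leq0,\]
a contradiction.
\end{proof}

Define the \emph{speed} of an interval \(I=(a,b)\) by
\[\gamma(I)=\frac{\sigma(a)-\sigma(b)}{b-a},\qquad\text{so that}\qquad\av{\tilde f}I=\av fI-T\gamma(I).\]
We classify the intervals of positive speed.
Let \(A_i\) be the interior of the convex hull of \(V_{i-1}\cup P_i\), and \(B_j\) the interior of the convex hull of \(P_j\cup V_j\).
Then \(f\) is non-decreasing on \(A_i\) and non-increasing on \(B_j\), and we have the disjoint unions
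\[\{\sigma>-1\}=A_1\cup\ldots\cup A_q,\qquad\{\sigma<1\}=B_1\cup\ldots\cup B_q.\]
If \(\gamma(I)>0\), there are therefore unique \(i,j\) with \(a\in A_i\) and \(b\in B_j\).
We call \((i,j)\) the \emph{type} of \(I\).

\begin{lem}\label{lem_speed}
Let \(I\) have positive speed and type \((i,j)\).
Then \(i\leq j\), the valleys contained in \(I\) are exactly \(V_i,\ldots,V_{j-1}\), and
\[\gamma(I)\leq\frac2{|P_i|+|V_i|+\ldots+|V_{j-1}|+|P_j|}.\]
\end{lem}

\begin{proof}
If \(j<i\), then \(a<b\) forces \(j=i-1\) and \(a,b\in V_{i-1}\).
But \(\sigma\) increases on a valley, so this is impossible.
The statement about the valleys follows from \(a\in A_i\) and \(b\in B_j\).

Let \(\alpha\) be the left endpoint of \(P_i\) and \(\beta\) the right endpoint of \(P_j\).
Put \(\Lambda=\beta-\alpha\), \(s=(a-\alpha)_+\) and \(s'=(\beta-b)_+\).
Then \(\sigma(a)\leq1-2s/|P_i|\), \(\sigma(b)\geq-1+2s'/|P_j|\) and \(|I|\geq\Lambda-s-s'\).
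Since \(|P_i|,|P_j|\leq\Lambda\), we get
\[\sigma(a)-\sigma(b)\leq2-\frac{2(s+s')}\Lambda\leq\frac{2|I|}\Lambda.\]
Finally, \(\Lambda\) is at least the denominator in the statement.
\end{proof}

\begin{lem}\label{lem_sametype}
Let \(I\) and \(I'\) have positive speed and the same type.
Then \(\M f\geq\min\{\av fI,\av f{I'}\}\) at every point between their centers.
\end{lem}

\begin{proof}
Let \(\lambda\) be this minimum, \((i,j)\) the type and \(G(t)=\int_0^t(f-\lambda)\).
Then \(G\) is convex on \(A_i\) and concave on \(B_j\).
So \((a,b)\mapsto G(b)-G(a)\) is concave on the convex set \(\{(a,b)\in A_i\times B_j:a<b\}\).
It is non-negative at the two points that correspond to \(I\) and \(I'\), and hence on the segment that joins them.
The points of this segment are intervals on which \(f\) has average at least \(\lambda\), and their centers take all values between the centers of \(I\) and \(I'\).
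\end{proof}

\section{The centered maximal function}\label{sec_proof}

We keep the notation of Section~\ref{sec_tools}.
The main step is to compare the speeds of intervals of distinct types with the loss of variation in Lemma~\ref{lem_step}.
We use Hall's theorem \cite{Ha}: finitely many finite sets have distinct representatives if, for every \(m\), any \(m\) of them have at least \(m\) elements in their union.

\begin{pro}\label{pro_count}
Let \(\J\) be a family of \(n\) intervals with positive speeds and distinct types.
Let \(\J^*\) consist of those with a type \((i,j)\) such that \(i<j\).
Assume one of the cases (a) to (e) of Proposition~\ref{pro_finite}, with \(\J^*\) in place of \(\I\).
Then
\[\sum_{I\in\J}\gamma(I)\leq2C\sum_{F\in\F}\frac1{|F|}.\]
\end{pro}

\begin{proof}
For \(I\) of type \((i,j)\) write \(\F(I)=\{P_i,V_i,\ldots,V_{j-1},P_j\}\) and \(k(I)=j-i\).

\emph{Case (a).}
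By Lemma~\ref{lem_speed} we have \(\gamma(I)\leq2/|F|\) for every \(F\in\F(I)\).
So it suffices to find distinct representatives for the sets \(\F(I)\).
The union of some of these sets splits into maximal blocks of consecutive elements of \(\F\), and each of the sets lies in one block.
A block with \(v\) peaks has \(2v-1\) elements and contains at most \(\min\{5,v(v+1)/2\}\leq2v-1\) of the sets.
Hence Hall's theorem applies.

\emph{Case (b).}
There is at most one interval of each type \((i,i)\), and its speed is at most \(2/|P_i|\).
So it suffices to show
\begin{equation}\label{eq_valleys}
\sum_{I\in\J^*}\gamma(I)\leq2\sum_{0<l<q}\frac1{|V_l|}.
\end{equation}
For \(t\in(-1,1)\) let \(\J_t\) be the family of all \((a,b)\in\J^*\) with \(\sigma(a)>t>\sigma(b)\).
Then
\[\sum_{I\in\J^*}\gamma(I)=\int_{-1}^1\sum_{I\in\J_t}\frac1{|I|}\,\mathrm dt.\]
Thus \eqref{eq_valleys} follows if for each \(t\) we can assign to the intervals of \(\J_t\) distinct valleys that they contain.

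Let \(z_l\) be the point of \(P_l\) where \(\sigma=t\).
An interval in \(\J_t\) of type \((i,j)\) contains \(z_i,\ldots,z_j\).
By the block decomposition as before, Hall's condition reduces to the following claim:
if \(m\) intervals of \(\J_t\) have all their valleys among \(v\) consecutive valleys, then \(m\leq v\).
Consider the \(v+1\) points \(z_l\) in the peaks next to these valleys.
Each of the \(m\) intervals contains at least two of them, and each point lies in at most two intervals.
So \(m\leq v+1\).
If equality holds, then each interval contains exactly two of the points and each point lies in two intervals.
But then the two intervals that contain the first point have the same type, which is excluded.

\emph{Cases (c), (d) and (e).}
Let \(H\geq1\) be a number such that for every valley \(V\) and every peak \(P\)
\begin{equation}\label{eq_H}
\sum_{I\in\J^*:V\in\F(I)}\frac1{k(I)^2}\leq H,\qquad\sum_{I\in\J^*:P\in\F(I)}\frac1{(k(I)+1)^2}\leq H,
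\end{equation}
and put \(\tau=(H-1)/(2H)\).
For \(I\in\J^*\) give each peak in \(\F(I)\) the weight \(w_F=\tau/(k(I)+1)\), and each valley in \(\F(I)\) the weight \(w_F=(1-\tau)/k(I)\).
These weights add up to \(1\).
Hence Lemma~\ref{lem_speed} and the Cauchy--Schwarz inequality give
\[\gamma(I)\leq2\sum_{F\in\F(I)}\frac{w_F^2}{|F|}.\]
We sum over \(\J^*\) and add the intervals of type \((i,i)\).
The coefficient of \(2/|F|\) is then at most \((1-\tau)^2H\) for a valley and at most \(1+\tau^2H\) for a peak.
Both numbers are equal to
\begin{equation}\label{eq_CH}
1+\frac{(H-1)^2}{4H}.
\end{equation}

It remains to choose \(H\).
Write \(H_K=1+\frac12+\ldots+\frac1K\).
Since the types are distinct, the first sum in \eqref{eq_H} has at most \(k\) terms with \(k(I)=k\), and the second sum has at most \(k+1\).
Every interval in the first sum contains \(V\), and every interval in the second sum contains one of the valleys next to \(P\).

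In case (c) let \(K\) be the smallest integer with \(K(K+1)/2\geq\omega\).
The first sum has at most \(\omega\) terms, so it is at most \(H_K\).
The second has at most \(2\omega\leq2+3+\ldots+2K\) terms, so it is at most \(H_{2K}-1\leq H_K\).
We take \(H=H_K\).
For \(K=1\) the constant \eqref{eq_CH} is \(1\).
For \(K\geq2\) we have \(\frac32\leq H\leq\log K+0.81\) and \(\omega\geq\frac12K(K-1)+1\geq\frac7{16}K^2\).
Therefore
\[\frac{2(H-1)^2}H=2H-4+\frac2H\leq2\log K-1\leq\log\omega,\]
and \eqref{eq_CH} is at most \(1+\frac18\log\omega\).

In case (d) the intervals that contain a given valley are nested.
Their types are distinct, so by Lemma~\ref{lem_speed} they have distinct values \(k(I)\).
Hence the two sums are at most \(\pi^2/6\) and \(2(\pi^2/6-1)\).
We take \(H=\pi^2/6\), for which \eqref{eq_CH} is less than \(1.07\).

In case (e) we have \(k(I)\leq p-1\), so the two sums are at most \(H_{p-1}\) and \(H_p-1\).
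We take \(H=H_{p-1}\), for which \eqref{eq_CH} is at most \(1+(H-1)/4\leq1+\frac14\log(p-1)\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro_finite}]
We use induction on \(n\) plus the number of jumps of \(f\).
For \(f=0\) there is nothing to prove.
Each of the assumptions (a) to (e) is preserved if we remove an interval from \(\C\).
By Lemma~\ref{lem_step} it is also preserved if we replace \(f\) by \(\tilde f\), because \(\tilde f\) is constant on every interval on which \(f\) is constant.

Suppose first that
\[\M f(x_k)\geq\min\{\av f{I_k},\av f{I_{k+1}}\}\]
for some \(k\).
Remove \(x_k\), together with one of these two intervals for which the minimum is attained.
What remains is a configuration with \(n-1\) intervals, and \(\Sigma\) has not decreased.
So the induction hypothesis gives the result.

Now suppose that there is no such \(k\).
Let \(\J\) be the family of the intervals of \(\C\) that have positive speed.
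If \(I_k,I_l\in\J\) with \(k<l\) had the same type, then by Lemma~\ref{lem_sametype} we would have \(\M f(x_k)\geq\av f{I_k}\) or \(\M f(x_{l-1})\geq\av f{I_l}\).
So the types are distinct.
Every interval in \(\J^*\) contains a valley together with its endpoints, and thus belongs to \(\I\).
Hence Proposition~\ref{pro_count} applies.
Together with Lemmas~\ref{lem_monotone} and~\ref{lem_step} it gives
\begin{align*}
2\Sigma(f,\C)&\leq2\Sigma(\tilde f,\C)+2T\sum_{I\in\J}\gamma(I)\\
&\leq2\Sigma(\tilde f,\C)+4CT\sum_{F\in\F}\frac1{|F|}\\
&=2\Sigma(\tilde f,\C)+C(\var f-\var\tilde f).
\end{align*}
Since \(\tilde f\) has fewer jumps than \(f\), we have \(2\Sigma(\tilde f,\C)\leq C\var\tilde f\), which finishes the proof.
\end{proof}

\section{Convex energies}\label{sec_convex}

In this section we prove Theorem~\ref{theo_convex}.
The idea is that centered averages commute with the addition of linear functions, and that the local operator \(\M_J\) is a special case of \(\M\).

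\begin{lem}\label{lem_local}
Let \(J=[\alpha,\beta]\) and let \(f:J\to\R\) be Lipschitz.
Then \(\M_Jf\) is Lipschitz.
If \(K=3\|f\|_\infty\) and \(g=(f+K)1_J\), then \(\M g=\M_Jf+K\) in the interior of \(J\).
\end{lem}

\begin{proof}
Let \(d(x)=\min\{x-\alpha,\beta-x\}\).
Then
\[\M_Jf(x)=\sup_{0<s\leq1}\frac12\int_{-1}^1f(x+s\,d(x)\,u)\,\mathrm du,\]
which is a supremum of uniformly Lipschitz functions.

Fix an interior point \(x\) and set \(m=\M_Jf(x)\).
Clearly \(\M g(x)\geq m+K\), and the averages of \(g\) with radius at most \(d(x)\) are at most \(m+K\).
For \(r>d(x)\) the set \(\{t:d(x)<|t-x|<r\}\) consists of two intervals of equal length.
One of them lies outside \(J\), and there \(g-K-m\leq-2\|f\|_\infty\).
On the other one \(g-K-m\leq2\|f\|_\infty\).
So the average of \(g\) with radius \(r\) is also at most \(m+K\).
\end{proof}

We also need an approximation that works at every point.
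Let \(g\geq0\) be bounded and measurable, and let \(\eta_\varepsilon\) be a smooth, even mollifier that is non-increasing on \([0,\infty)\).
The convolution of \(\eta_\varepsilon\) with the normalized characteristic function of a centered interval is even and non-increasing on \([0,\infty)\).
It is therefore a mixture of such normalized characteristic functions, and so \(\M(g*\eta_\varepsilon)\leq\M g\).
Since every single average converges, we obtain
\begin{equation}\label{eq_mollify}
\M(g*\eta_\varepsilon)\to\M g\qquad\text{everywhere as }\varepsilon\to0.
\end{equation}
Recall that both \(\var h\) and \(\|h'\|_p\), \(1<p<\infty\), are lower semicontinuous under bounded pointwise convergence, and that neither is increased by mollifying or by taking absolute values.

\begin{proof}[Proof of Theorem~\ref{theo_convex}]
Let (i\('\)) be statement (i) restricted to non-negative Lipschitz functions with compact support.
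Since (i) implies (ii) by \cite{BW}, it suffices to show that each of (ii) and (iv) implies (i\('\)), that (i\('\)) implies (iii), and that (iii) implies (i) and (iv).

Let \(f\) be as in (i\('\)), so that \(\M f\) is Lipschitz.
If (iv) holds, then (i\('\)) follows from Fatou's lemma as \(p\to1\).
Assume (ii) instead.
Set \(f_\delta(k)=f(\delta k)\), and let \(g_\delta\) equal \(f_\delta(k)\) on \((\delta k-\delta/2,\delta k+\delta/2)\).
The average of \(g_\delta\) around \(\delta k\) is monotone in the radius between consecutive odd multiples of \(\delta/2\).
Hence \(\M g_\delta(\delta k)=\M_\Z f_\delta(k)\).
As \(\delta\to0\) we have \(\M g_\delta\to\M f\) uniformly, and \(\var f_\delta\leq\var f\).
Approximating the points of a fixed partition by points of \(\delta\Z\) gives (i\('\)).

Assume (i\('\)).
By \eqref{eq_mollify} it extends to the function \(g\) in Lemma~\ref{lem_local}.
Since \(\M g\) vanishes at infinity and \(\M_Jf=f\) at the endpoints of \(J\), we get
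\[2K+f(\alpha)+f(\beta)+\int_J|(\M_Jf)'|\leq\var\M g\leq\var g=2K+f(\alpha)+f(\beta)+\int_J|f'|.\]
We apply this to \(f-\ell\), where \(\ell(x)=cx\).
Because \(\M_J(f-\ell)=\M_Jf-\ell\), we conclude that
\begin{equation}\label{eq_tilt}
\int_J|(\M_Jf)'-c|\leq\int_J|f'-c|\qquad\text{for all }c\in\R.
\end{equation}
Moreover \(\int_J(\M_Jf)'=\int_Jf'\).
On a compact interval that contains the ranges of both derivatives, a convex function is a uniform limit of sums of an affine function and positive multiples of functions \(s\mapsto|s-c|\).
This proves (iii).

Finally assume (iii), and let \(f\) be as in (i) or (iv).
By \eqref{eq_mollify} we may assume that \(f\) is smooth and non-negative.
Then \(\M_{[-R,R]}f\) increases to \(\M f\) as \(R\to\infty\).
Take \(\Phi(s)=|s|\) or \(\Phi(s)=|s|^p\) and use lower semicontinuity.
\end{proof}

The same argument transfers the sharp case of Theorem~\ref{theo_points}.

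\begin{cor}
Let \(f:J\to\R\) be Lipschitz, and assume that for every \(c\in\R\) the function \(\M_Jf(x)-cx\) has at most five peaks on \(J\).
Then \(\int_J\Phi((\M_Jf)')\leq\int_J\Phi(f')\) for every convex \(\Phi:\R\to\R\).
\end{cor}

\begin{proof}
Let \(g\) be the function that Lemma~\ref{lem_local} assigns to \(f-\ell\).
Let \(h\) equal \(\M g\) in the interior of \(J\) and \(0\) elsewhere.
Then \(h\) has at most five peaks, and in Lemma~\ref{lem_turning} it suffices to use interior points of \(J\).
So Theorem~\ref{theo_points} gives \(\var h\leq\var g\), which is \eqref{eq_tilt}.
We conclude as before.
\end{proof}

\section{The limit of the method}\label{sec_limit}

The numbers \(5\) and \(2\) in Proposition~\ref{pro_count} cannot be raised.
Let \(f\) have three peaks of length \(\varepsilon\) that are separated by two valleys of length \(1\).
For \(1\leq i\leq j\leq3\) take the interior of the convex hull of \(P_i\cup P_j\).
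These six intervals have distinct types, the three with \(i<j\) have overlap \(3\), and
\[\sum_I\gamma(I)-2\sum_{F\in\F}\frac1{|F|}=\frac4{1+2\varepsilon}+\frac2{2+3\varepsilon}-4\to1\qquad\text{as }\varepsilon\to0.\]
This example concerns only the speeds and is not a counterexample to \eqref{eq_conj}.
At the local minima our proof uses nothing but \(\M\tilde f\leq\M f\), and it never uses that a maximum with a narrow base has to be low.
We expect that a proof of \eqref{eq_conj} along these lines needs a lower bound for the speed at which the minima sink, or a separate estimate for the narrow maxima.

\end{document}
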